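\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\fn{{\mathfrak n}}
\def\fm{{\mathfrak m}}
\def\fd{{\mathfrak d}}
\def\fu{{\mathfrak u}}
\def\fl{{\mathfrak l}}
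\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\ft{{\mathfrak t}}
\def\fa{{\mathfrak a}}

\begin{document}

\title[Analytic one-point compactifications]{Real-analytic one-point compactifications of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point completion of a homogeneous space is a structure of a real-analytic manifold on its one-point compactification for which the group acts analytically.
We show that a contractible homogeneous space has one if and only if the group acts by weighted polynomial similarities.
In particular, every simply connected nilpotent Lie group acts analytically on a sphere with one free orbit and one fixed point.
We also determine when the transitive solvable group of a homogeneous manifold of nonpositive curvature acts analytically on the geodesic compactification.
\end{abstract}

\maketitle

\tableofcontents

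\section{Introduction}
Real-analytic actions of non-compact Lie groups on closed manifolds are much harder to construct than smooth ones, since a vector field cannot be flattened at the boundary of an orbit, see \cite{HiWe01,Hi11}.
Classification results mostly concern semisimple groups, e.g., see \cite{Sch74,Uc79,FiMe24}.

We study the simplest non-transitive actions, those with one open orbit and one fixed point.
In other words, we ask which homogeneous spaces are compactified analytically by a single point.
In the holomorphic category this question is settled in \cite{Oe70,HuOe80}.
Over the reals, the classical examples are the boundary spheres of rank one symmetric spaces with the actions of parabolic subgroups.
There the chart at infinity is provided by an inversion, and this is an exceptional feature: already among groups of Heisenberg type, the standard inversion is conformal only for the Iwasawa groups, see \cite{CDKR91}.

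A related question is whether the isometries of a simply connected manifold of nonpositive curvature act regularly on its geodesic compactification.
Kloeckner answered it for symmetric spaces, see \cite{Kl06,Kl10}. In rank one the action is analytic, and for non-flat spaces of higher rank it cannot even be made differentiable.
We know of no earlier answer to the first question for general nilpotent groups, or to the second one for non-symmetric homogeneous spaces.

Let $Y$ be a contractible manifold with a transitive effective action of a connected Lie group $G$.
We prove that the action extends analytically to $Y\cup\{\infty\}$ if and only if $Y$ has coordinates of positive integer weights in which every element of $G$ is the sum of a weighted linear similarity and polynomial terms of lower weight, see Theorem~\ref{th:main}.
This describes the open orbit of every analytic action of a connected Lie group on a sphere that fixes a point and is transitive on its complement.

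For a contractible group acting on itself, the condition means that the group is solvable of polynomial growth, see Corollary~\ref{cr:groups}.
In Corollary~\ref{cr:hadamard} we answer the analytic form of the second question for the transitive solvable group of any homogeneous manifold of nonpositive curvature.
The answer is positive for many non-symmetric spaces, including all Damek--Ricci spaces.
We do not classify the completions themselves. They are far from unique and may be exotic spheres, see Proposition~\ref{pr:exotic}.

In Section~\ref{sec:fixed}, we find restrictions on the eigenvalues of vector fields at the fixed point.
In Section~\ref{sec:coords}, we construct the completions by a radial change of coordinates. Changes of this kind in one variable appear in \cite{BuWi04,Kl06}.

In Section~\ref{sec:models}, we show that a point completion forces the algebraic hull of $\Ad G$ to permute the isotropy subalgebras, see Lemma~\ref{lm:hull}. The nilshadow construction of \cite{AuGr66} then makes the action polynomial.
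Section~\ref{sec:classification} contains the main theorem and its consequences.

\section{Vector fields at the fixed point}\label{sec:fixed}
Throughout the paper, ``analytic'' means real-analytic.
By a \emph{$G$-space} we mean a contractible manifold $Y$ of dimension $n\ge1$ with a transitive effective analytic action of a connected Lie group $G$.
The stabilizers are connected, since $Y$ is simply connected.

\begin{notation}
We regard the Lie algebra $\fg$ of $G$ as an algebra of vector fields on $Y$.
We denote its solvable radical by $\fr$ and the subalgebra of fields vanishing at $y\in Y$ by $\fg_y$.
By transitivity, a vector field that commutes with $\fg$ and has a zero vanishes identically.
\end{notation}

\begin{definition}
A \emph{point completion} of $Y$ is a structure of an analytic manifold on the one-point compactification $M=Y\cup\{p\}$ that extends the one on $Y$ and for which $G$ acts analytically.
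\end{definition}

We use the following classical facts.

\begin{proposition}\label{pr:facts}
\begin{enumerate}[(i)]
\item If analytic functions $F_1,\ldots,F_m$ have an isolated common zero at $0\in\RR^n$, then they do not all vanish on a nonzero real formal arc through $0$.
\item The complement of a point in a compact analytic set has finitely many connected components.
\item A semisimple Lie algebra of analytic vector fields vanishing at a point is linear in suitable analytic coordinates at this point.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (i) follows from the \L ojasiewicz inequality $\sum F_j^2\ge c|u|^k$ applied to truncations of the arc. Assertion (ii) holds for any relatively compact semianalytic set. See \cite{BiMi88} for both, and \cite{GuSt68,Ku67} for (iii).
\end{proof}

\begin{notation}\label{nt:hyperbolic}
The \emph{hyperbolic part} of a linear operator acts on each generalized eigenspace by the real part of the eigenvalue.
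Let $X$ be a vector field vanishing at $p$.
The hyperbolic parts of $X$ on the jet algebras of functions at $p$ are compatible derivations, so they define a formal vector field $X_h$ commuting with $X$.
In suitable real formal coordinates we have
\[
X_h=a_1u_1\partial_{u_1}+\ldots+a_nu_n\partial_{u_n},
\]
where $a_i$ are the real parts of the eigenvalues of $X$ at $p$.

A finite-dimensional $X$-stable space of formal tensor fields embeds into a space of jets, which is an algebraic representation of a jet group.
Hence it is $X_h$-stable, and $X_h$ acts on it as the hyperbolic part of $X$.
\end{notation}

In the rest of this section $M$ is a point completion of $Y$.
We denote by $V$ the image of $\bigwedge^n\fg$ in the space of analytic $n$-vector fields on $M$.
It is a nonzero finite-dimensional $G$-module, and its elements vanish at $p$.

\begin{lemma}\label{lm:weights}
Let $X\in\fg$, and let $V_0\subset V$ be a nonzero $G$-submodule on which all eigenvalues of $X$ have the same real part.
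Then $k_1a_1=\ldots=k_na_n$ for some positive integers $k_i$.
\end{lemma}
\begin{proof}
The common zero set of $V_0$ is $G$-stable, so it equals $\{p\}$.
Write a basis of $V_0$ as $F_j\,\partial_{u_1}\wedge\ldots\wedge\partial_{u_n}$ in the coordinates of Notation~\ref{nt:hyperbolic}.
Since $X_h$ acts on $V_0$ by a scalar, we have $X_h(F_j)=cF_j$ with $c$ independent of $j$.
By Proposition~\ref{pr:facts}(i), for each $i$ some $F_j$ does not vanish on the $u_i$-axis.
Then it contains a monomial $u_i^{k_i}$ with $k_i\ge1$, and $k_ia_i=c$.
\end{proof}

\begin{corollary}\label{cr:source}
Assume that $X\in\fr$ and that $\ad X$ has an eigenvalue with nonzero real part.
Then $a_1,\ldots,a_n$ are nonzero, commensurable, and of the same sign.
Moreover, $X$ has a zero in $Y$.
\end{corollary}
\begin{proof}
Let $V_0\subset V$ be an irreducible submodule.
The ideal $[\fg,\fr]$ acts on it trivially, so $X$ acts by an element of a division algebra, and Lemma~\ref{lm:weights} applies.
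We have $X_h\ne0$, because $X_h$ acts non-trivially on $\fg$.
This gives the first assertion.

Thus, $p$ is an isolated zero of $X$ of index $\pm1$.
The Euler characteristic of $M$ equals $1+(-1)^n$ and is even.
By the Poincar\'e--Hopf theorem, $X$ has another zero.
\end{proof}

\section{Weighted similarities in local coordinates}\label{sec:coords}
In this section we introduce the groups that occur in the classification and construct a chart at infinity for them.

\begin{notation}\label{nt:sim}
Let $w=(w_1,\ldots,w_n)$ be positive integers. We assign the weight $w_i$ to the coordinate $x_i$ on $\RR^n$ and consider the following transformations.
\begin{itemize}
\item The \emph{dilations} $\delta_\lambda(x)=(\lambda^{w_1}x_1,\ldots,\lambda^{w_n}x_n)$, where $\lambda>0$. They are generated by the field $E_w=\sum w_ix_i\partial_{x_i}$.
\item The group $O_w$ of orthogonal transformations that commute with the dilations.
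\item The group $U_w$ of maps $x_i\mapsto x_i+P_i(x)$, where $P_i$ is a polynomial whose monomials have weights less than $w_i$.
\end{itemize}
The group $U_w$ is unipotent and contains the translations.
Its Lie algebra is spanned by the fields $P\partial_{x_i}$, where $P$ is a monomial of weight less than $w_i$.
We call
\[
\Sim_w=U_w\rtimes(O_w\times\{\delta_\lambda\})
\]
the group of \emph{weighted similarities}.
By $x_{(j)}$ we denote the vector of all coordinates of weight~$j$.
\end{notation}

\begin{remark}\label{rm:triangular}
For a field $X\in\Lie\Sim_w$ there are $c\in\RR$ and skew-symmetric matrices $B_j$ such that
\[
X(x_{(j)})=(cj+B_j)x_{(j)}+(\text{a polynomial in the coordinates of weights less than }j).
\]
If $c\ne0$, then $X$ has a unique zero.
Its linear part there is block triangular, and the diagonal blocks $cj+B_j$ are semisimple with disjoint spectra.
So, the linear part is semisimple, and its eigenvalues have real parts $cw_i$.
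If $c=0$, then both $\ad X$ and the linear part of $X$ at any zero have purely imaginary spectrum.
\end{remark}

Let $d$ be a common multiple of $2w_1,\ldots,2w_n$, and let
\[
F(u)=\sum_j|u_{(j)}|^{d/j},\qquad \Phi(u)=\delta_{1/F(u)}(u).
\]
Then $F$ is an $O_w$-invariant polynomial, homogeneous of weight $d$ and positive outside the origin.
We have $F\circ\Phi=F^{1-d}$.
Hence $\Phi$ is an analytic diffeomorphism of $\RR^n\setminus\{0\}$ that exchanges zero and infinity. Its inverse sends $x$ to $\delta_\lambda(x)$ with $\lambda=F(x)^{-1/(d-1)}$.

\begin{lemma}\label{lm:pullback}
Let $W=P\partial_i$, where $P$ is a monomial of weight $w_i-e$. Then
\begin{equation}\label{eq:pullback}
\Phi^*W=F^eW-\frac{F^{e-1}W(F)}{d-1}\,E_w,
\end{equation}
where the right-hand side is written in the coordinates $u$.
\end{lemma}
\begin{proof}
The differential of $\Phi$ at $u$ equals $\delta_{1/F}\circ(\id-E_w\otimes dF/F)$.
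Since $E_w(F)=d\cdot F$, its inverse is
\[
\Bigl(\id-\frac{E_w\otimes dF}{(d-1)F}\Bigr)\circ\delta_F.
\]
The linear map $\delta_F$ sends $W(\Phi(u))=F^{e-w_i}P(u)\partial_i$ to $F^eW(u)$, and \eqref{eq:pullback} follows.
\end{proof}

\begin{proposition}\label{pr:existence}
The action of $\Sim_w$ on $\RR^n$ extends to an analytic action on the sphere $\RR^n\cup\{p\}$.
\end{proposition}
\begin{proof}
Glue two copies of $\RR^n$ with coordinates $x$ and $u$ by $x=\Phi(u)$.
We obtain the double of the disc $\{F\le1\}$, and $p$ is the point $u=0$.
In the second chart $O_w$ acts linearly, and $\delta_\lambda$ acts as $\delta_{\lambda^{-1/(d-1)}}$.
For $e\ge1$ the field \eqref{eq:pullback} is polynomial and vanishes at $u=0$.
So, $\Lie U_w$ extends to an algebra of analytic vector fields on a closed manifold, and their flows extend the action of $U_w$.
\end{proof}

\section{Polynomial models}\label{sec:models}
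Here we show that a $G$-space with a point completion has coordinates in which $G$ acts by triangular polynomial maps.

\begin{notation}\label{nt:hull}
Let $D$ be the identity component of the real Zariski closure of $\Ad G$ in $\GL(\fg)$, and let $\fd$ be its Lie algebra.
We recall the following facts, e.g., see \cite{OnVi90}.
The group $\Ad G$ is normal in $D$, and $[\fd,\fd]\subset\ad\fg$.
We have $D=U\rtimes L$, where $U$ is the unipotent radical and $L$ is a connected reductive \emph{Levi subgroup}, which is unique up to conjugation by $U$.
Accordingly,
\[
\fd=\fu\oplus\fl,\qquad \fl=\ad\fs\oplus\ft\oplus\fa,
\]
where $\fs$ is a Levi subalgebra of $\fg$, and $\ft$ and $\fa$ are the compact and the split part of the center of~$\fl$.

Let $\ell\colon\fg\to\fl$ be the composition of $\ad$ with the projection along $\fu$.
It is an $L$-equivariant homomorphism, and $\ell(\fr)\subset\ft\oplus\fa$.
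The operators $\ad X$ and $\ell(X)$ have the same eigenvalues.
By Zariski density, $\fa=0$ if and only if $\ad X$ has purely imaginary spectrum for all $X\in\fr$.
\end{notation}

\begin{lemma}\label{lm:hull}
Assume that $Y$ has a point completion, and let $\fh=\fg_o$ for some $o\in Y$.
Then $\fd=\ad\fg+\fd_\fh$, where $\fd_\fh$ is the stabilizer of $\fh$.
Consequently, $D\cdot\fh=\{\fg_y\mid y\in Y\}$.
\end{lemma}
\begin{proof}
Let $\sigma\in\fd$.
By analyticity, for large $k$ the algebra $\fg$ embeds into the Lie algebra of the group of $k$-jets of diffeomorphisms fixing $p$.
The normalizer of $\fg$ in this group is algebraic.
So, the Lie algebra of its image in $\GL(\fg)$ is algebraic and contains $\ad\fg$, hence also $\fd$.
Thus, there is an analytic vector field $Z_k$ near $p$ such that $[Z_k,X]-\sigma X$ vanishes to order $k$ at $p$ for all $X\in\fg$.

Let $X_1,\ldots,X_m$ be a basis of $\fg$.
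For $y$ near $p$, consider the linear system
\[
[Z,X_i](y)=(\sigma X_i)(y),\qquad i=1,\ldots,m,
\]
whose unknown is the $1$-jet of a vector field $Z$ at $y$.
By homogeneity, its matrix has the same rank $r$ at all $y\ne p$.
Using the approximate solutions $Z_k$, we see that the minors of size $r+1$ of the augmented matrix vanish to infinite order at $p$.
They are analytic, so they vanish identically, and the system has a solution $Z$ at some $y\in Y$.

Choose $W\in\fg$ with $W(y)=Z(y)$.
For $X\in\fg_y$ we get $(\sigma X)(y)=[Z,X](y)=[W,X](y)$.
Hence $\sigma-\ad W$ preserves $\fg_y$.
The point $y$ can be chosen the same for a basis of $\fd$, and conjugation by $G$ gives the first assertion.

Since $\Ad G$ is normal in $D$, all its orbits in the connected manifold $D\cdot\fh$ are open. So, there is only one.
\end{proof}

\begin{notation}\label{nt:C}
Let $H$ be the stabilizer of $o$, and let $C=N_G(H)/H$.
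The group $C$ acts freely on $Y=G/H$ from the right.
We identify it with the orbit of $o$, which is the common zero set of $\fh=\fg_o$ in $Y$.
\end{notation}

\begin{lemma}\label{lm:contractible}
Assume that $Y$ has a point completion.
Then $C$ is contractible and has no non-trivial compact subgroups.
The stabilizer $D_\fh$ is connected and contains a maximal compact subgroup of $D$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pr:facts}(ii), the group $C$ has finitely many components, so it retracts to a maximal compact subgroup.
This subgroup is trivial, because a non-trivial finite cyclic group cannot act freely on a contractible manifold.

By Lemma~\ref{lm:hull}, the map $y\mapsto\fg_y$ is a principal $C$-bundle $Y\to D/D_\fh$.
Hence $D/D_\fh$ is contractible, and the inclusion $D_\fh\subset D$ is a homotopy equivalence.
Then the maximal compact subgroups of these groups are connected and have the same dimension.
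\end{proof}

\begin{definition}
A Levi subgroup $L\subset D$ is \emph{adapted} to a point $o\in Y$ if $L$ preserves $\fg_o$ and the corresponding subalgebra $\fs$ is contained in $\fg_o$.
\end{definition}

\begin{proposition}\label{pr:adapted}
If $Y$ has a point completion, then every point $o\in Y$ has an adapted Levi subgroup.
\end{proposition}
\begin{proof}
Identify $\fd/\fu$ with $\fs\oplus\ft\oplus\fa$.
By Lemma~\ref{lm:contractible}, the image of $\fd_\fh$ in this algebra contains $\fk\oplus\ft$ for some Cartan decomposition $\fs=\fk\oplus\bigoplus_i\fp_i$. Here $i$ runs over the non-compact simple ideals $\fs_i$.
The $\fk$-modules $\fp_i$ are irreducible, non-trivial, and pairwise non-isomorphic.
So, the image is the sum of $\fk\oplus\ft$, some of the $\fp_i$, and a subspace $\fa'\subset\fa$.

Assume that some $\fp_i$ is missing.
Then every $\fg_y$ projects to a compact subalgebra of $\fs_i$.
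Hence a nonzero nilpotent element of $\fs_i\subset\fg$ has no zeros in $Y$.
By Proposition~\ref{pr:facts}(iii), it is a nilpotent linear vector field near $p$, so it vanishes on a line, a contradiction.

Assume that $\fa'\ne\fa$.
Take a nonzero character $\chi$ of $\fd$ that factors through $\fa/\fa'$.
It vanishes on $\fd_\fh$, hence on every $\ad\fg_y$.
By Lemma~\ref{lm:hull}, there is $X\in\fr$ with $\chi(\ad X)\ne0$.
Then $\ad X$ has an eigenvalue with nonzero real part, and $X$ has no zeros in $Y$.
This contradicts Corollary~\ref{cr:source}.

Thus, $\fd=\fu+\fd_\fh$, and a Levi subgroup $L$ of $D_\fh$ is a Levi subgroup of $D$.
The corresponding subalgebra $\fs$ normalizes $\fh$.
So, the connected subgroup $S\subset G$ with Lie algebra $\fs$ maps to $C$.
By Proposition~\ref{pr:facts}(iii) and analytic continuation, $S$ acts faithfully on $T_pM$.
Therefore each simple factor of $S$ contains a circle, which maps trivially to $C$ by Lemma~\ref{lm:contractible}.
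Then $S$ maps trivially to $C$, that is, $\fs\subset\fh$.
\end{proof}

In the next two lemmas we only assume that $L$ is adapted to $o$.
Then $L$ acts by automorphisms of the universal cover of $G$ preserving the stabilizer of $o$. Hence it acts on $Y$ and fixes $o$.
For $\lambda\in\fl$ we denote by $\lambda^Y$ the vector field on $Y$ such that $\lambda^Y(o)=0$ and $[\lambda^Y,W]=\lambda W$ for all $W\in\fg$.
The following is the nilshadow construction, cf.~\cite{AuGr66}.

\begin{lemma}\label{lm:nilshadow}
The space $\fn=\{W-\ell(W)^Y\mid W\in\fr\}$ is a nilpotent Lie algebra that acts nilpotently on $\fg$.
It generates a group $N$ that is transitive on $Y$ and normalized by $L$, and $G\subset NL$.
\end{lemma}
\begin{proof}
The field $W-\ell(W)^Y$ acts on $\fg$ by $\ad W-\ell(W)\in\fu$.
Since $\ell(\fr)$ is central in $\fl$, for $W,W'\in\fr$ we have
\[
[W-\ell(W)^Y,\,W'-\ell(W')^Y]=[W,W']-\ell(W)W'+\ell(W')W\in\fr\cap\ker\ell.
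\]
So, $[\fn,\fn]\subset\fn\cap\fg$, and $\fn$ is a nilpotent Lie algebra.
It is normalized by $L$, because $\ell$ is equivariant.

For $W\in\fs$ the field $W-(\ad W)^Y$ commutes with $\fg$ and vanishes at $o$, so it is zero.
Therefore $\fg+\fl^Y=\fn+\fl^Y$, and $GL=NL$ as groups of transformations of $Y$.
Since $L$ fixes $o$, the group $N$ is transitive.
\end{proof}

\begin{lemma}\label{lm:coordinates}
There are $L$-stable subspaces $\fm_1,\ldots,\fm_s\subset\fn$ such that the map
\[
\fm_1\oplus\ldots\oplus\fm_s\to Y,\qquad (\xi_1,\ldots,\xi_s)\mapsto\exp\xi_s\cdots\exp\xi_1\cdot o,
\]
is an $L$-equivariant analytic diffeomorphism.
If $L$ is compact, then it takes $G$ into $U_w\rtimes O_w$ for some~$w$.
\end{lemma}
\begin{proof}
Let $\fn=\fn^1\supset\fn^2\supset\ldots$ be the lower central series, and let $\fn_o$ be the isotropy subalgebra of $o$.
The $L$-module $\fn$ is a quotient of $\fr$, so it is completely reducible.
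Choose $L$-stable $\fm_i\subset\fn^i$ with $\fn^i+\fn_o=\fm_i\oplus(\fn^{i+1}+\fn_o)$.

Replace $N$ by its universal cover, which is a unipotent algebraic group.
The stabilizer $N_o$ is connected, hence algebraic.
Let $Y_i=N/N^{i+1}N_o$.
Since $N^i$ is central modulo $N^{i+1}$, the map $Y_i\to Y_{i-1}$ is a principal bundle under the vector group $\fm_i$, whose action commutes with $N$.
By induction on $i$, the vectors $\xi_1,\ldots,\xi_i$ are global algebraic coordinates on $Y_i$, and each element of $N$ acts by
\[
\xi_i\mapsto\xi_i+P_i(\xi_1,\ldots,\xi_{i-1}).
\]
The action is algebraic, so the degrees of the polynomials $P_i$ are less than some integer $q$ independent of the element.

Assign the weight $q^i$ to $\fm_i$. Then $N$ acts by elements of $U_w$.
If $L$ is compact, we choose an invariant scalar product on each $\fm_i$, and $L$ acts by elements of $O_w$.
\end{proof}

\section{Classification}\label{sec:classification}

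\begin{theorem}\label{th:main}
Let a connected Lie group $G$ act transitively and effectively on a contractible manifold $Y$ of dimension $n\ge1$.
Then $Y$ has a point completion if and only if there are positive integers $w=(w_1,\ldots,w_n)$ and an analytic diffeomorphism $Y\to\RR^n$ that takes $G$ to a subgroup of $\Sim_w$.
\end{theorem}
\begin{proof}
The condition is sufficient by Proposition~\ref{pr:existence}.

Assume that $Y$ has a point completion.
Choose $o$ and an adapted Levi subgroup $L$ by Proposition~\ref{pr:adapted}, and let $N$ be as in Lemma~\ref{lm:nilshadow}.
The algebra $\fn$ acts nilpotently on $\fg$, hence on the space $V$ from Section~\ref{sec:fixed}.
So, there is a nonzero $N$-invariant $n$-vector field $\pi\in V$.
It is unique up to a scalar, because $N$ is transitive. Since $G$ normalizes $N$, the line $\RR\pi$ is $G$-stable.

\emph{Case 1: $\ad X$ has purely imaginary spectrum for all $X\in\fr$.}
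Then $\fa=0$.
Apply Lemma~\ref{lm:weights} to $X\in\fs$ and $V_0=\RR\pi$.
The linear part of $X$ at $p$ is traceless, so all $a_i$ vanish.
Since $\fs$ acts faithfully on $T_pM$, it is compact.
Thus, $L$ is compact, and we conclude by Lemma~\ref{lm:coordinates}.

\emph{Case 2: for some $X\in\fr$ the operator $\ad X$ has an eigenvalue with nonzero real part.}
By Corollary~\ref{cr:source}, after rescaling $X$ we may assume that all $a_i$ are positive integers.
Let $E=X_h$, and assign the weight $a_i$ to the formal coordinate $u_i$.
We have a decomposition $\fg=\bigoplus_{\mu\in\ZZ}\fg_\mu$ into eigenspaces of $\ad E$.
There are finitely many monomials of each weight, so $\fg$ consists of polynomial vector fields in $u$.
For the same reason
\[
\pi=F\,\partial_{u_1}\wedge\ldots\wedge\partial_{u_n},
\]
where $F$ is a weighted homogeneous polynomial of positive weight.
A nonzero real root $v$ of $F$ would give the arc $(t^{a_1}v_1,\ldots,t^{a_n}v_n)$, which is excluded by Proposition~\ref{pr:facts}(i).
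Hence the set $\{|F|\le1\}\subset\RR^n$ is compact.

Let $\Gamma$ be the linear algebraic group of polynomial automorphisms of $\RR^n$ that preserve $F$ and the filtration of $\RR[u]$ by weighted degree.
It preserves the supremum norm of polynomials on $\{|F|\le1\}$, so it is compact.
Let $W\in\fg_\mu$ with $\mu\le0$.
The divergence of $W$ is constant and $W$ preserves $\RR\pi$, hence $W(F)\in\RR F$.
If $\mu=0$, then $W\in\Lie\Gamma+\RR E$.
If $\mu<0$, then $W(F)=0$, so $W$ is a nilpotent element of $\Lie\Gamma$, and $W=0$.

Thus, $\fg=\fg_0\oplus\fg_+$, where $\fg_+=\bigoplus_{\mu>0}\fg_\mu$ is a nilpotent ideal.
Moreover, $\fg_0\subset\Lie\Gamma_0+\RR E$, where $\Gamma_0\subset\Gamma$ is the compact subgroup that preserves $E$ and $\fg$.
The algebra $\fd$ contains $\ad\fg_+$ and the hyperbolic part $\ad E$ of $\ad X$.
It is contained in the algebraic Lie algebra $\ad\fg_++\ad\Lie\Gamma_0+\RR\ad E$.
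It follows that $\fu=\ad\fg_+$ and that $\fd$ has a Levi subalgebra
\[
\fl=\fk\oplus\RR\ad E\supset\ad\fg_0,
\]
where $\fk$ is the Lie algebra of a compact group $K$ commuting with $\ad E$.
Levi subgroups are conjugate by $U\subset\Ad G$. So, after moving $o$, we may assume that this one is adapted to $o$. We redefine $N$ accordingly and let $\fh=\fg_o$.

By Corollary~\ref{cr:source}, the field $X$ vanishes at some $y\in Y$.
Then $\fg_y$ is stable under $\ad X$, hence under $\ad E$.
On the other hand, $\fg_y\in D\cdot\fh=U\cdot\fh$, and $\exp(t\ad E)$ contracts this orbit to $\fh$ as $t\to-\infty$.
So, $\fg_y=\fh$, and $X$ vanishes on the closed subset $C\subset Y$ of Notation~\ref{nt:C}.
Since $p$ is an isolated zero of $X$, this subset is compact.
By Lemma~\ref{lm:contractible}, the group $C$ is trivial.

The algebra $\fg_0$ normalizes $\fh$, so now $\fg_0\subset\fh$.
Hence $W=(\ad W)^Y=\ell(W)^Y$ for $W\in\fg_0$, while $\ell(\fg_+)=0$.
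We obtain $\fn=\fg_+$.

Choose a $K$-invariant scalar product on each space $\fm_i$ of Lemma~\ref{lm:coordinates} for which $\ad E$ is symmetric, and take an orthonormal eigenbasis.
Let $w_1,\ldots,w_n$ be the eigenvalues, which are positive integers.
In the resulting coordinates $x$ on $Y$, the group $\exp(\RR\ad E)$ acts by the dilations $\delta_\lambda$, and $K$ acts by elements of $O_w$.
For $W\in\fg_\mu$ we have $(\delta_\lambda)_*W=\lambda^\mu W$, so $W(x_i)$ is a homogeneous polynomial of weight $w_i-\mu$.
Therefore $N\subset U_w$ and $G\subset NL\subset\Sim_w$.
\end{proof}

\begin{corollary}\label{cr:groups}
A non-trivial contractible Lie group $G$, acting on itself by left translations, has a point completion if and only if it is solvable and $\ad X$ has purely imaginary spectrum for all $X\in\fg$.
In particular, every simply connected nilpotent Lie group of dimension $n\ge1$ acts analytically on $S^n$ with one free orbit and one fixed point.
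\end{corollary}
By \cite{Gu73,Je73}, the condition on the spectra means that $G$ has polynomial growth.
\begin{proof}
Assume that $G\subset\Sim_w$ acts freely.
By Remark~\ref{rm:triangular}, we have $G\subset U_w\rtimes O_w$, so the spectra are imaginary.
Then the semisimple part of $G$ is compact. It is trivial, since $G$ is contractible.

Conversely, under the stated conditions a Levi subgroup $L$ is a compact torus, see Notation~\ref{nt:hull}.
It is adapted to any point, because $\fg_o=\fs=0$.
It remains to apply Lemma~\ref{lm:coordinates} and Proposition~\ref{pr:existence}.
\end{proof}

We turn to manifolds of nonpositive curvature, and no longer use the notation of Section~\ref{sec:models}.

\begin{notation}\label{nt:hadamard}
By \cite{AzWi76}, a simply connected homogeneous Riemannian manifold of nonpositive curvature is isometric to a solvable group $Q=N\rtimes A$ with a left-invariant metric, where:
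\begin{itemize}
\item $N$ is simply connected and nilpotent;
\item $A$ is a vector group and a totally geodesic flat, which includes the Euclidean factor;
\item for some $X_0\in\Lie A$ all eigenvalues of $\Delta=\ad X_0|_{\Lie N}$ have positive real parts.
\end{itemize}
We denote by $\overline Q$ the geodesic compactification, which is a closed ball.

If $\dim A=1$ and $N\ne1$, then $Q$ also has a left-invariant metric of negative curvature, see \cite{He74}.
In this case $\overline Q$ is the one-point compactification of $[0,\infty)\times N$, where $g\exp(tX_0)$, $g\in N$, acts by
\begin{equation}\label{eq:halfspace}
(x_0,x)\mapsto(e^tx_0,\;g\cdot e^{t\Delta}x),
\end{equation}
see also \cite{Co18}.
\end{notation}

\begin{corollary}\label{cr:hadamard}
The ball $\overline Q$ has a structure of an analytic manifold with boundary on which $Q$ acts analytically if and only if one of the following holds:
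\begin{enumerate}[(i)]
\item $Q$ is flat, that is, $N=1$;
\item $\dim A=1$, the operator $\Delta$ is semisimple, and the real parts of its eigenvalues are commensurable.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i) the translations act projectively on a closed hemisphere.

In case (ii), rescale $X_0$ so that the real parts are integers $w_1,\ldots,w_n$. They define a grading of $\Lie N$.
In suitable exponential coordinates, left translations belong to $U_w$ by the Campbell--Hausdorff formula, and $e^{t\Delta}\in O_w\cdot\delta_{e^t}$.
So, \eqref{eq:halfspace} defines a subgroup of $\Sim_{(1,w)}$.
In the sphere of Proposition~\ref{pr:existence}, the closure of the half-space $\{x_0>0\}$ is given by $x_0\ge0$ in one chart and by $u_0\ge0$ in the other.
This is the required structure.

Conversely, assume that such a structure exists and $N\ne1$.
If $\dim A=1$, then $\partial\overline Q$ is a point completion of the $Q$-space $N$.
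The field $X_0$ vanishes at $1\in N$ with linear part $\Delta$.
Hence (ii) follows from Theorem~\ref{th:main} and Remark~\ref{rm:triangular}.

Let $\dim A\ge2$.
We claim that the fixed set of $\gamma=\exp X_0$ in $\partial\overline Q$ is the boundary sphere of $A$, which is fixed by the whole flow of $X_0$.
Indeed, consider the ray from $1$ to a fixed point.
The displacement function of $\gamma$ is convex and bounded along it, and is minimal at $1$.
So, every point $ga$ of the ray, where $g\in N$ and $a\in A$, lies on an axis of $\gamma$.
This axis is parallel to $\exp(tX_0)$.
It must be $ga\exp(tX_0)$, since the latter geodesic is asymptotic to $\exp(tX_0)$ as $t\to+\infty$.
The two geodesics stay at a bounded distance as $t\to-\infty$ only if $g=1$. This proves the claim.

Take a nonzero $W$ in an irreducible $A$-submodule of $\Lie N$.
For a suitable norm we have $|e^{\ad X}W|=e^{\alpha(X)}|W|$ for all $X\in\Lie A$, where $\alpha$ is a nonzero linear form.
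The flow of $W$ fixes the endpoint of the ray $\exp(tX)$ if and only if $e^{-t\ad X}W$ is bounded for $t\ge0$, that is, $\alpha(X)\ge0$.
Thus, the common zero set of the analytic fields $X_0$ and $W$ on $\partial\overline Q$ is a closed disc of dimension $\dim A-1\ge1$.
At a boundary point of a disc the local Euler characteristic is zero, whereas at a point of an analytic set it is odd, see \cite{Su71}.
This is a contradiction.
\end{proof}

\begin{remark}
In case (ii), any compact group of automorphisms of $N$ that commutes with $\Delta$ can be placed in $O_w$ as well.
By \cite{Da87}, the isometry group of a non-symmetric Damek--Ricci space is generated by $Q$ and such a group.
So, the full isometry group acts analytically on its geodesic compactification.
\end{remark}

\begin{remark}
The conditions on $\Delta$ in (ii) disappear in the smooth category.
Choose a Euclidean norm on $\RR\times\Lie N$ that increases along the linear flow $\varphi_t$ of $X_0$ and makes the factors orthogonal.
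Write a nonzero point as $\varphi_\tau(\theta)$ with $|\theta|=1$, and use the coordinate $u=\tau^{-1/2}\theta$ at infinity.
Then $\varphi_t$ becomes $u\mapsto u/\sqrt{1+t|u|^2}$.
In the coordinates $(\tau,\theta)$, the fields of $\Lie N$ and their derivatives decay exponentially as $\tau\to+\infty$. Hence they extend smoothly and are flat at $u=0$.
\end{remark}

Finally, we show that the $G$-space does not determine even the diffeomorphism type of its point completion.

\begin{proposition}\label{pr:exotic}
Let $\Sigma$ be a homotopy sphere of even dimension $n\ge6$.
Then the group of translations and positive homotheties of $\RR^n$ has a point completion diffeomorphic to $\Sigma\mathbin{\#}\Sigma$.
\end{proposition}
\begin{proof}
The sphere $\Sigma$ is glued from two discs by a diffeomorphism $f$ of $S^{n-1}$ supported in a small ball.
The antipodal map $\iota$ is isotopic to the identity, so the odd diffeomorphism $f\circ\iota f\iota$ defines $\Sigma\mathbin{\#}\Sigma$.
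Approximate it in the $C^1$-topology by an odd polynomial map, and multiply the homogeneous components by powers of $|u|^2$.
We obtain a homogeneous polynomial map $\psi$ of odd degree $k$ such that $\psi/|\psi|$ is a diffeomorphism of $S^{n-1}$ in the same isotopy class.
Its Jacobian $J=\det d\psi$ has no zeros on $\RR^n\setminus\{0\}$.

Let $F=J^2|u|^{2k}$, let $d>k$ be its degree, and glue two copies of $\RR^n$ by $x=\psi(u)/F(u)$.
The result is diffeomorphic to $\Sigma\mathbin{\#}\Sigma$, and the homotheties are linear in both charts.
As in Lemma~\ref{lm:pullback}, the field $\partial_{x_i}$ becomes
\[
FZ_i-\frac{Z_i(F)}{d-k}\sum_ju_j\partial_{u_j},\qquad\text{where } Z_i=(d\psi)^{-1}\partial_{x_i}.
\]
The field $JZ_i$ is polynomial, and both $F$ and $dF$ are divisible by $J$.
So, the translations extend analytically.
\end{proof}

The group of homotopy $10$-spheres is cyclic of order $6$, see \cite{KeMi63}.
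Hence $\RR^{10}$ acts analytically with two orbits on an exotic sphere.

\end{document}
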